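\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hi}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A calculus proof of unique continuation]{A calculus proof of unique continuation for the Benjamin-Ono equation and related models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kenig, Ponce and Vega that a solution of the Benjamin-Ono equation is determined by its values on any non-empty open subset of $\R\times[0,T]$. The proof uses no complex analysis and no approximation theorem. The difference of two solutions is tested against the powers of one explicit rational function, and Bernoulli's inequality shows that it vanishes. The same test handles the periodic problem and the intermediate long wave equation.
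\end{abstract}

\maketitle

\section{Introduction}

This note concerns real solutions of the initial value problem (IVP) for the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
\begin{cases}
\partial_tu-\Hi\partial_x^2u+u\,\partial_xu=0,\qquad (x,t)\in\R\times[0,T],\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here the Hilbert transform
\begin{equation}\label{H}
\Hi f(x)=\frac1\pi\,\mathrm{p.v.}\int\frac{f(y)}{x-y}\,dy
\end{equation}
is a skew-adjoint isometry of $L^2(\R)$ which commutes with $\partial_x$.

The equation goes back to the work of Benjamin \cite{Be} and Ono \cite{On} on internal waves in deep water. Its IVP is globally well-posed in $H^s(\R)$ for $s\ge0$ \cite{IoKe}. Unique continuation from spatial infinity, where one assumes that a single solution decays fast at several times, was studied in \cite{Io} and \cite{FP}. Unique continuation from an open set, long known for the Korteweg-de Vries equation \cite{SaSc}, was obtained for the BO equation by Kenig, Ponce and Vega. Our purpose is to simplify the proof of their result:

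\begin{theorem}[\cite{KPV}]\label{TH1}
Suppose that
\begin{equation}\label{class}
u_1,\,u_2\in C([0,T]:H^s(\R))\cap C^1((0,T):H^{s-2}(\R)),\qquad s>5/2,
\end{equation}
are real solutions of the BO equation, and that $u_1=u_2$ on a non-empty open set $\Omega\subset\R\times[0,T]$. Then $u_1=u_2$ on $\R\times[0,T]$. In particular, a solution in this class which vanishes on $\Omega$ is identically zero.
\end{theorem}

As observed in \cite{KPV}, the heart of the matter is that a non-zero function and its Hilbert transform cannot vanish on a common interval. The earlier proofs of this fact known to us follow three routes.

\smallskip
(a) \emph{Analytic continuation.} In \cite{KPV}, and in the survey \cite{LP2}, $f+i\Hi f$ is extended analytically to the upper half-plane, and one applies Schwarz reflection and the identity theorem. A standard variant applies the identity theorem to the Cauchy integral of $f$ and then recovers $f$ from its boundary values.

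\smallskip
(b) \emph{Carleman estimates.} The corresponding fact for $(-\Delta)^\sigma$, $0<\sigma<1$, was proved in \cite{GSU} using the Caffarelli-Silvestre extension and the estimates of \cite{Ru}. It was applied to dispersive equations in \cite{KPPV}.

\smallskip
(c) \emph{Moments and density.} This route goes back to M. Riesz \cite{Ri}, who used the Kelvin transform; see also \cite[Remark 4.2]{GSU}, \cite{GFR} and \cite{Gr}. Its simplest form, and the work closest to ours, is that of Berger and Schilling \cite{BS}. They differentiate the kernel of $(-\Delta)^\sigma$ and conclude with the Stone-Weierstrass theorem. The case $\sigma=1/2$ is the one needed for Theorem \ref{TH1}.

\smallskip
Each route ends with an appeal to a general theorem of uniqueness or of density. Our proof replaces that theorem by the one-line inequality \eqref{key}.

\begin{remark}\label{rem1}
(i) We begin as in (c), by differentiating the kernel. After that we do not approximate anything. It is enough to have test functions which are large where the difference of the solutions has a fixed sign, and bounded elsewhere. These can be written down explicitly.

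\smallskip
(ii) Such test functions are the device in Lebesgue's proof that the trigonometric system is complete; see \cite[Chapter I, \S6]{Zy}. Thus both devices are classical, and our contribution is to combine them. Compared with (c), the saving is the density theorem and its proof. The argument below is about as long as one which only quotes that theorem.

\smallskip
(iii) The passage from one time to all times, left implicit in \cite{KPV}, is the usual energy estimate. We include it, so that the proof is complete.

\smallskip
(iv) For the last assertion of Theorem \ref{TH1} there is a still shorter argument, which uses the sign of the nonlinearity and a single moment. It is given in Remark \ref{rem2}.
\end{remark}

Next, we turn to the related models treated in \cite{KPV}. They have the form
\begin{equation}\label{gen}
\partial_tu-\K\partial_x^2u+\partial_xF(u)=0,\qquad (x,t)\in X\times[0,T],
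\end{equation}
where $F:\R\to\R$ is smooth, $F(0)=0$, and $\K$ is the principal value convolution on $X$ with one of the kernels
\begin{equation}\label{kernels}
\begin{aligned}
k(y)&=\frac1{\pi y},&\qquad X&=\R,\\
k(y)&=\cot(\pi y),& X&=\R/\Z,\\
k(y)&=-\frac1{2\delta}\coth\Big(\frac{\pi y}{2\delta}\Big),& X&=\R,\quad\delta>0.
\end{aligned}
\end{equation}
The first two give the generalized BO equation on the line and on the circle. The third, with $F(u)=u/\delta+u^2/2$, gives the intermediate long wave (ILW) equation. In each case $\K\partial_x$ is a Fourier multiplier whose symbol is real, even and of at most linear growth.

\begin{theorem}\label{TH2}
Let $u_1,\,u_2$ be real solutions of \eqref{gen} in the class \eqref{class}, with $X$ in place of $\R$, and let $(x_0,t_0)\in X\times[0,T]$. Suppose that $u_1(\cdot,t_0)=u_2(\cdot,t_0)$ near $x_0$ and that, for every $N\in\Z^+$,
\begin{equation}\label{flat}
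\int_{|x-x_0|\le R}|\partial_t(u_1-u_2)(x,t_0)|^2\,dx=O(R^N)\qquad\text{as }R\downarrow0.
\end{equation}
Then $u_1=u_2$ on $X\times[0,T]$.
\end{theorem}

\begin{remark}
If $t_0=0$ or $t_0=T$, then $\partial_t$ is the one-sided derivative, which exists by the equation. The hypotheses hold whenever $u_1=u_2$ on a non-empty open set. Hence Theorem \ref{TH2} contains the periodic and ILW theorems of \cite{KPV}, as well as the refinements there which assume \eqref{flat}. In \cite{KPV} these rest on separate arguments in the disk, in a strip and in the half-plane. Here one argument covers them all.
\end{remark}

Section 2 proves Theorem \ref{TH1} and can be read on its own. Section 3 makes the changes needed for Theorem \ref{TH2}.

\section{Proof of Theorem \ref{TH1}}

We start with the stationary statement.

\begin{lemma}\label{lem}
Let $f\in L^2(\R)$ be real and continuous. If $f=\partial_x^2\Hi f=0$ on an interval $(-r,r)$, $r>0$, then $f\equiv0$.
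\end{lemma}

\begin{proof}
Let $E=\{|y|\ge r\}$. For $|x|<r$ the integral \eqref{H} runs over $E$ and is not singular. Since $f(y)\,y^{-j}\in L^1(E)$ for all $j\ge1$, we may differentiate under the integral sign:
\[
0=\pi\,\partial_x^m\Hi f(0)=-m!\int_E\frac{f(y)}{y^{m+1}}\,dy,\qquad m\ge2.
\]
So $g(y)=f(y)/y^4\in L^1(E)$ is orthogonal on $E$ to every polynomial in $1/y$.

Suppose that $f\not\equiv0$. Changing the sign of $f$ if necessary, we have $g>0$ on some interval $(a,b)\subset E$. The function
\[
\varphi(y)=\varepsilon\,\frac{(y-a)(b-y)}{y^2}
\]
is a polynomial in $1/y$. Fix $\varepsilon>0$ so small that $|\varphi|\le1$ on $E$. On $(a,b)$ we have $\varphi>0$, so $(1+\varphi)^n\ge n\varphi$. On the rest of $E$ we have $-1\le\varphi\le0$, so $0\le(1+\varphi)^n\le1$. As $g$ is orthogonal to $(1+\varphi)^n$,
\begin{equation}\label{key}
n\int_a^bg\,\varphi\;\le\;\int_a^bg\,(1+\varphi)^n\;=\;-\int_{E\setminus(a,b)}g\,(1+\varphi)^n\;\le\;\int_E|g|
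\end{equation}
for all $n\in\Z^+$. This is impossible, because $\int_a^bg\,\varphi>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
With $w=u_1-u_2$ and $v=(u_1+u_2)/2$ we have
\begin{equation}\label{diff}
\partial_tw-\Hi\partial_x^2w+\partial_x(vw)=0.
\end{equation}
By \eqref{class}, each term is continuous on $\R\times(0,T)$, and $\partial_xv$ is bounded. After a translation in $x$, there are $r>0$ and $t_0\in(0,T)$ with $(-r,r)\times\{t_0\}\subset\Omega$. The first and third terms of \eqref{diff} vanish on this segment, hence so does the second. Lemma \ref{lem} gives $w(\cdot,t_0)\equiv0$.

Now multiply \eqref{diff} by $2w$ and integrate. Since $\Hi\partial_x^2$ is skew-symmetric,
\begin{equation}\label{energy}
\Big|\frac{d}{dt}\int w^2\,dx\Big|=\Big|\int\partial_xv\;w^2\,dx\Big|\le\|\partial_xv\|_{\infty}\int w^2\,dx,\qquad 0<t<T.
\end{equation}
Gronwall's inequality, forward and backward from $t_0$, and the continuity of $t\mapsto\|w(\cdot,t)\|_2$ give $w=0$ on $\R\times[0,T]$.
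\end{proof}

\begin{remark}\label{rem2}
When $u_2\equiv0$, Lemma \ref{lem} is not needed. Write $u=u_1$ and apply $\Hi\partial_x^2$ to the equation. Since $\Hi^2=-1$, we get, in the sense of distributions,
\[
\partial_t(\Hi\partial_x^2u)+\partial_x^4u+\tfrac12\,\partial_x^3\Hi(u^2)=0.
\]
Both $u$ and $\Hi\partial_x^2u=\partial_tu+u\,\partial_xu$ vanish on $\Omega$. Therefore
\[
0=\partial_x^3\Hi(u^2)(x,t)=-\frac6\pi\int\frac{u^2(y,t)}{(x-y)^4}\,dy,\qquad (x,t)\in\Omega.
\]
Thus $u(\cdot,t)\equiv0$ for some $t$, and \eqref{energy} gives $u\equiv0$.

The sign of a quadratic term is used in a similar way in \cite{LP1} for the Camassa-Holm equation, and in \cite{Io} and \cite{FP} at spatial infinity. For two solutions the numerator becomes $u_1^2-u_2^2$, which has no sign, so this shortcut does not replace Lemma \ref{lem}.
\end{remark}

\section{Proof of Theorem \ref{TH2}}

We replace $1/y$ by $k(y)$. Each kernel in \eqref{kernels} is odd and one-to-one on $X\setminus\{0\}$, and $k'$ does not vanish there. Outside any neighborhood of $0$, $k$ is bounded and $k'\in L^2$. Moreover,
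\[
k'=\alpha+\beta k^2,
\]
with $(\alpha,\beta)=(0,-\pi)$, $(-\pi,-\pi)$ and $(-\pi/(4\delta^2),\pi)$, respectively. By induction,
\begin{equation}\label{poly}
k^{(m+1)}=k'\,P_m(k),\qquad P_0=1,\qquad P_{m+1}(z)=\frac{d}{dz}\big[(\alpha+\beta z^2)P_m(z)\big].
\end{equation}
Since $\beta\ne0$, the polynomial $P_m$ has degree exactly $m$. So the $P_m$ span all polynomials.

\begin{proof}[Proof of Theorem \ref{TH2}]
We may take $x_0=0$. The difference $w=u_1-u_2$ solves \eqref{diff} with $\K$ in place of $\Hi$ and with
\[
v=\int_0^1F'\big(\theta u_1+(1-\theta)u_2\big)\,d\theta .
\]
Again $v$ and $\partial_xv$ are bounded. Choose $r\in(0,1/2)$ such that $w(y,t_0)=0$ for $|y|<r$, where $|y|$ is the distance to $0$ in $X$. Put $E=\{y\in X:|y|\ge r\}$ and $h=\partial_xw(\cdot,t_0)$, a continuous function in $L^2(X)$.

Away from the origin the convolution kernel of $\K\partial_x$ is $k'$. So the equation gives
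\[
\partial_tw(x,t_0)=\K\partial_xh(x)=\int_Ek'(x-y)\,h(y)\,dy,\qquad |x|<r.
\]
By \eqref{poly} we may differentiate this under the integral sign any number of times. All its derivatives vanish at $x=0$. Indeed, if the first non-zero one had order $m\ge0$, the integral in \eqref{flat} would be comparable to $R^{2m+1}$. Since $k'$ is even, we obtain $\int_Ek^{(m+1)}h=0$ for all $m\ge0$. By \eqref{poly}, $g=k'h\in L^1(E)$ is orthogonal on $E$ to every polynomial in $k$.

Suppose that $h\not\equiv0$. Exchanging $u_1$ and $u_2$ if necessary, we have $g>0$ on some interval $[a,b]\subset E$ with $a<b$. Let
\[
\varphi(y)=\varepsilon\,\big(k(y)-k(a)\big)\big(k(b)-k(y)\big),
\]
with $\varepsilon>0$ so small that $|\varphi|\le1$ on $E$. We have $\varphi(y)>0$ exactly when $k(y)$ lies strictly between $k(a)$ and $k(b)$. As $k$ is continuous and one-to-one on $E$, this happens exactly when $y\in(a,b)$. Hence \eqref{key} holds for every $n$, which is impossible.

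Thus $h\equiv0$. The function $w(\cdot,t_0)$ is then constant, and it vanishes near $0$, so it is zero. Since $\K\partial_x^2$ is skew-symmetric, \eqref{energy} holds on $X$, and Gronwall's inequality gives $w\equiv0$.
\end{proof}

\end{document}
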